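\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\G}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\vtimes}{\mathbin{\overline{\otimes}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{Tidy subgroups and Halmos' problem for quantum groups with a compact open subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

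\begin{abstract}
For any automorphism of any locally compact quantum group with a compact open quantum subgroup, we show that there are tidy subgroups, that these are exactly the subgroups of minimal displacement, and that the resulting scale is an integer, also outside the Kac case. As a consequence, such a quantum group has an ergodic automorphism only if it is compact, and the same holds for its dual. This answers the quantum version of a question of Halmos for both classes.
\end{abstract}

\section{Introduction} \label{sc: introduction}

Automorphisms of compact groups are among the basic examples of ergodic transformations. Halmos asked in \cite{Hal56} whether an automorphism of a noncompact locally compact group can be ergodic as well. The answer is negative. For connected groups this goes back to \cite{KR66, Wu67}, while the totally disconnected case resisted until the work of Aoki \cite{Aok85}. That case is now best understood through the structure theory of Willis \cite{Wil94, Wil01}, see \cite{PW03}. Willis attaches to an automorphism $\alpha$ its scale, which is the smallest value of $[\alpha(K) : \alpha(K) \cap K]$ over all compact open subgroups $K$, and he describes the subgroups attaining this value, which are called tidy. Möller \cite{Mol02} showed that the scale is also the exponential growth rate of $[\alpha^n(K) : \alpha^n(K) \cap K]$, whichever $K$ is chosen.

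Both Halmos' question and the definition of the scale make sense for locally compact quantum groups. Compact open quantum subgroups were studied through group-like projections in \cite{LVD07, KKS16}. Besides compact and discrete quantum groups, the quantum groups which have such a subgroup include Drinfeld doubles of compact quantum groups and the Schlichting completions of quantum Hecke pairs constructed by Skalski, Vergnioux and Voigt \cite{SVV22}. Ergodic automorphisms of compact quantum groups were investigated in \cite{MP18}. However, we know of no earlier work on tidy subgroups or on Halmos' question in the quantum setting. The classical arguments follow the orbits of individual group elements and count cosets. A quantum group has no elements to follow, and its coset spaces are noncommutative, so that an index is a priori only a quantum dimension.

In this article we show that the theorems of Willis, Möller and Aoki nevertheless hold for every locally compact quantum group $\G$ with a compact open quantum subgroup. No assumption of Kac type, coamenability or separability is made. More precisely, theorem \ref{thm: scale} provides for every automorphism $\alpha$ a positive integer $s(\alpha)$ such that every compact open quantum subgroup $\mathbb{K}$ satisfies
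\[
s(\alpha)^n \leq [\alpha^n(\mathbb{K}) : \alpha^n(\mathbb{K}) \cap \mathbb{K}] \leq C_{\mathbb{K}} \, s(\alpha)^n \quad \text{for all } n \geq 1,
\]
and such that the lower bound is attained for all $n$ by a suitable $\mathbb{K}$. In theorem \ref{thm: Halmos} we deduce that a locally compact quantum group with an ergodic automorphism is compact, as soon as it or its dual has a compact open quantum subgroup.

The plan of tidying first above and then below is that of Willis. The use of the stabiliser of a product set in the second step comes from \cite{Wil01}, and the set we stabilise is suggested by the directed graphs of \cite{Mol02}. Two further ingredients are needed to carry this plan out. Firstly, products and stabilisers of central projections turn out to be central, which lets us argue with sets where points are not available. Secondly, the Haar state of a compact quantum group is tracial on the coset space of any open quantum subgroup, so that indices are integers after all. Related computations with group-like projections appear in \cite{BBS99} for finite quantum groups and in \cite{KS18} for idempotent states.

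We do not settle Halmos' question for all locally compact quantum groups, but we expect the answer to be the same.

\begin{conjecture} \label{conj: Halmos}
A locally compact quantum group which admits an ergodic automorphism is compact.
\end{conjecture}

The conjecture is known for classical groups by the results quoted above, and for the two classes treated here. Our proof uses centrality of the group-like projections throughout. It therefore does not apply when only noncentral ones are at hand, as may happen for the vertex stabilisers in the quantum automorphism groups of locally finite graphs from \cite{RV24}.

The article is organised in the following way. Section \ref{sc: preliminaries} fixes notation and recalls compact open quantum subgroups. In section \ref{sc: subgroups}, we construct products and stabilisers, and prove that the index is an integer. In section \ref{sc: tidy}, these tools are used to produce tidy subgroups and to compute the scale. Section \ref{sc: ergodic} contains the application to ergodic automorphisms.

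\section{Preliminaries} \label{sc: preliminaries}

We assume some acquaintance with locally compact quantum groups in the sense of \cite{KV00, KV03}. Throughout, $\G$ is such a quantum group, with von Neumann algebra $M = L^{\infty}(\G)$, coproduct $\Delta$, antipode $S$, and left and right Haar weights $\varphi$ and $\psi$. We write $\omega * \nu = (\omega \otimes \nu) \circ \Delta$ for $\omega, \nu \in M_*$. The following facts from \cite{KV00, KV03} will be used.
\begin{itemize}
    \item For every normal state $\omega$ and every $x \in M^+$, we have
    \begin{equation} \label{eq: invariance}
    \varphi((\omega \otimes \id)\Delta(x)) = \varphi(x) \quad \text{and} \quad \psi((\id \otimes \omega)\Delta(x)) = \psi(x).
    \end{equation}
    \item Both $\Delta(M)(1 \otimes M)$ and $\Delta(M)(M \otimes 1)$ span $\sigma$-weakly dense subspaces of $M \vtimes M$.
    \item For all $a,b \in M$ with $\varphi(a^*a), \varphi(b^*b) < \infty$, we have
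    \begin{equation} \label{eq: strong invariance}
    S\big( (\id \otimes \varphi)(\Delta(a^*)(1 \otimes b)) \big) = (\id \otimes \varphi)((1 \otimes a^*)\Delta(b)).
    \end{equation}
    \item Let $\Lambda$ be the GNS map of $\varphi$, and $W \in M \vtimes L^{\infty}(\widehat{\G})$ the multiplicative unitary. For $\omega \in M_*$, the operator $(\omega \otimes \id)(W^*)$ belongs to $C_0(\widehat{\G})$ and sends $\Lambda(x)$ to $\Lambda((\omega \otimes \id)\Delta(x))$.
\end{itemize}
Recall also that $\G$ is compact if and only if $\varphi(1) < \infty$, if and only if $1 \in C_0(\G)$.

\begin{definition} \label{def: automorphism}
An automorphism of $\G$ is a $*$-automorphism $\alpha$ of $M$ with $\Delta \circ \alpha = (\alpha \otimes \alpha) \circ \Delta$. It is called ergodic if the only elements of $M$ fixed by $\alpha$ are the scalars.
\end{definition}

By uniqueness of the Haar weight, there is a number $\mu(\alpha) > 0$ with $\varphi \circ \alpha = \mu(\alpha) \varphi$. The relation $(\alpha \otimes \widehat{\alpha})(W) = W$ defines a bijection $\alpha \mapsto \widehat{\alpha}$ between the automorphisms of $\G$ and those of $\widehat{\G}$, see for instance \cite{MRW12}.

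\begin{definition} \label{def: compact open}
A compact open quantum subgroup of $\G$ is a nonzero central projection $p \in M$ with $\varphi(p) < \infty$ and
\begin{equation} \label{eq: group-like}
\Delta(p)(p \otimes 1) = p \otimes p = \Delta(p)(1 \otimes p).
\end{equation}
We denote the set of these projections by $\cK(\G)$. For $p \in \cK(\G)$, we let $h_p$ be the normal state $x \mapsto \varphi(px)/\varphi(p)$.
\end{definition}

This terminology is justified by \cite[Section 2 and Theorem 4.3]{KKS16}, applied to $\G$ and to its opposite. There it is shown that a nonzero central projection $p$ which satisfies one of the equalities in \eqref{eq: group-like} satisfies both, and that $pM$ is then a locally compact quantum group with coproduct $(p \otimes p)\Delta(\cdot)$, whose left Haar weight is the restriction of $\varphi$. For $p \in \cK(\G)$ this quantum group is compact, with Haar state $h_p$. Thus
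\begin{equation} \label{eq: Haar state}
h_p * \omega = \omega(1) h_p = \omega * h_p \quad \text{for all } \omega \in M_* \text{ with } \omega = \omega(p \, \cdot).
\end{equation}
When $\G$ is a classical group, $\cK(\G)$ consists of the indicator functions of its compact open subgroups.

\begin{definition} \label{def: invariant}
Let $p \in \cK(\G)$. We call $x \in M$ left $p$-invariant if $\Delta(x)(p \otimes 1) = p \otimes x$, and right $p$-invariant if $\Delta(x)(1 \otimes p) = x \otimes p$. We also define the averaging maps
\[
L_p := (h_p \otimes \id) \circ \Delta \quad \text{and} \quad R_p := (\id \otimes h_p) \circ \Delta.
\]
\end{definition}

Note that $p$-invariance implies $q$-invariance on the same side whenever $q \leq p$. By coassociativity, $L_p$ commutes with $R_q$ for all $p,q \in \cK(\G)$.

\begin{lemma} \label{lem: expectation}
The left $p$-invariant elements form a von Neumann subalgebra of $M$, and $L_p$ is a faithful normal conditional expectation onto it. Moreover, $L_p(x)p = h_p(x)p$ for all $x \in M$. The same statements hold for $R_p$ and the right $p$-invariant elements.
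\end{lemma}
\begin{proof}
Since $p$ is central, $x \mapsto \Delta(x)(p \otimes 1)$ and $x \mapsto p \otimes x$ are normal $*$-homomorphisms. They agree on a von Neumann subalgebra, over which the unital completely positive map $L_p$ is bimodular. For $\omega = \omega(p \, \cdot)$, equation \eqref{eq: Haar state} gives
\[
(\omega \otimes \id)\Delta(L_p(x)) = ((h_p * \omega) \otimes \id)\Delta(x) = \omega(1) L_p(x) \quad \text{and} \quad \omega(L_p(x)) = \omega(1) h_p(x).
\]
Hence $L_p(x)$ is left $p$-invariant and $L_p(x)p = h_p(x)p$. Faithfulness follows from \eqref{eq: invariance}. The proof for $R_p$ is symmetric.
\end{proof}

\section{Properties of compact open quantum subgroups and their index} \label{sc: subgroups}

We think of central projections of $M$ as subsets of $\G$. The next lemma ensures that the operations we need do not lead out of the centre.

\begin{lemma} \label{lem: central}
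Suppose that $D \in M \vtimes M$ commutes with $\Delta(M)$. Then the largest projection $e \in M$ with $D(e \otimes 1) = 0$ is central, and so is the largest projection $e \in M$ with $D(1 \otimes e) = 0$.
\end{lemma}
\begin{proof}
The set $J = \{x \in M \mid D(x \otimes 1) = 0\}$ is a $\sigma$-weakly closed right ideal, so $J = eM$. For $a,b \in M$, we have
\[
D \Delta(a)(1 \otimes b)(e \otimes 1) = \Delta(a) D (e \otimes 1)(1 \otimes b) = 0.
\]
By density, $DX(e \otimes 1) = 0$ for all $X \in M \vtimes M$. Taking $X = x \otimes 1$ shows that $J$ is a two-sided ideal, so $e$ is central. For the second claim, use the elements $\Delta(a)(b \otimes 1)$.
\end{proof}

\begin{definition} \label{def: product}
Let $p \in \cK(\G)$ and let $z \in M$ be a central projection. We write $p \bullet z$ for the support of $L_p(z)$, and $z \bullet p$ for the support of $R_p(z)$.
\end{definition}

As $L_p$ is a faithful conditional expectation, $p \bullet z$ is the smallest left $p$-invariant projection above $z$. Likewise, $z \bullet p$ is the smallest right $p$-invariant projection above $z$. In particular, both operations are monotone and preserve suprema. Classically, they yield the product of a subgroup and a set.

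\begin{proposition} \label{prop: product}
Let $p,q \in \cK(\G)$, and let $z,f \in M$ be central projections.
\begin{enumerate}
    \item The projections $p \bullet z$ and $z \bullet p$ are central.
    \item If $z$ is left $p$-invariant, then so is $z \bullet q$. In general, $(p \bullet z) \bullet q = p \bullet (z \bullet q)$, and this is the smallest projection above $z$ which is left $p$-invariant and right $q$-invariant.
    \item If $f$ is right $p$-invariant, then $(zf) \bullet p = (z \bullet p) f$.
    \item We have $pq \in \cK(\G)$. The two meanings of $p \bullet q$ agree, and
    \begin{equation} \label{eq: product}
    L_p(q) = h_p(q) \, (p \bullet q), \qquad \varphi(p \bullet q) = \frac{\varphi(p)\varphi(q)}{\varphi(pq)}, \qquad h_p * h_q = \frac{\varphi((p \bullet q) \, \cdot)}{\varphi(p \bullet q)}.
    \end{equation}
\end{enumerate}
\end{proposition}
\begin{proof}
\begin{enumerate}
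    \item The projection $D = \Delta(z)(p \otimes 1)$ commutes with $\Delta(M)$. Since $h_p \otimes \id$ is faithful on $pM \vtimes M$, a projection $e$ satisfies $e L_p(z) e = 0$ if and only if $D(1 \otimes e) = 0$. So $1 - p \bullet z$ is central by lemma \ref{lem: central}. The other side is symmetric.

    \item Since $R_q$ commutes with $L_p$, it preserves the von Neumann algebra of left $p$-invariant elements. This gives the first claim. Together with its mirror image, it shows that both triple products have the stated minimality property.

    \item This holds because $R_p(zf) = R_p(z)f$.

    \item Put $y = L_p(q)$. This element is nonzero, left $p$-invariant and right $q$-invariant. By \eqref{eq: group-like} and \eqref{eq: Haar state}, we have $h_q(y) = (h_p \otimes h_q)\Delta(q) = h_p(q)$ and $h_p(y) = h_p(q)$. Lemma \ref{lem: expectation} now yields $yq = h_p(q) q$ and $yp = h_p(q) p$. Therefore
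    \[
    y^2 = L_p(yq) = h_p(q) y.
    \]
    It follows that $h_p(q) > 0$, so $pq \neq 0$. As $pq$ clearly satisfies \eqref{eq: group-like}, it lies in $\cK(\G)$. It also follows that the support of $y$ equals $y / h_p(q)$. This projection is right $q$-invariant and dominates $p$, so it dominates the support of $R_q(p)$. By symmetry, the two supports are equal. We have obtained the first formula in \eqref{eq: product}, and the second follows from $\varphi(y) = \varphi(q)$.

    Finally, take $x \in M^+$. Both $y$ and $q$ are central, and $L_p(xy) = L_p(x) y = L_p(L_p(x) q)$. Applying $\varphi$ and using \eqref{eq: invariance}, we get
    \[
    \varphi(xy) = \varphi(L_p(x) q) = \varphi(q) \, (h_p * h_q)(x),
    \]
    which is the third formula. \qedhere
\end{enumerate}
\end{proof}

\begin{definition} \label{def: index}
For $p,q \in \cK(\G)$, we define the index $[p:q] := \varphi(p)/\varphi(pq)$.
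\end{definition}

For classical subgroups $K$ and $L$, this is $[K : K \cap L]$. By \eqref{eq: product}, we have
\begin{equation} \label{eq: weight of product}
\varphi(p \bullet q) = [p:q] \, \varphi(q) = [q:p] \, \varphi(p).
\end{equation}

\begin{lemma} \label{lem: index inequalities}
Let $p,p',q,r \in \cK(\G)$ with $p' \leq p$. Then $[p':q] \leq [p:q]$ and $[p:r] \leq [p:q][q:r]$.
\end{lemma}
\begin{proof}
The first inequality follows from $p' \bullet q \leq p \bullet q$ and \eqref{eq: weight of product}. Using it, we find $[p:r] \leq [p:qr] = [p:q][pq:r] \leq [p:q][q:r]$.
\end{proof}

\begin{lemma} \label{lem: lower bound}
Let $p \in \cK(\G)$. Every nonzero right $p$-invariant projection $e$ satisfies $\varphi(e) \geq \varphi(p)$.
\end{lemma}
\begin{proof}
We have $\Delta(e) \geq \Delta(e)(1 \otimes p) = e \otimes p$. If $\omega$ is a normal state with $\omega(e) = 1$, then $(\omega \otimes \id)\Delta(e) \geq p$. Now apply \eqref{eq: invariance}.
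\end{proof}

\begin{proposition} \label{prop: integer}
For all $p,q \in \cK(\G)$, the index $[p:q]$ is a positive integer.
\end{proposition}
\begin{proof}
Replacing $M$ by $pM$ and $q$ by $pq$, we may assume that $\G$ is compact with Haar state $h$, and that $p = 1$. Let $B$ be the algebra of right $q$-invariant elements. By lemma \ref{lem: lower bound}, it contains no infinite family of nonzero orthogonal projections, so it has some finite dimension $d$. We will show that $h(q)^{-1} = d$. Note that $\Delta(B) \subset M \otimes B$, since $\Delta \circ R_q = (\id \otimes R_q) \circ \Delta$.

Choose a basis $b_1, \ldots, b_d$ of $B$ with $h(b_j b_k^*) = \delta_{j,k}$, and define $U \in M_d(\C) \otimes M$ by $\Delta(b_j) = \sum_k U_{j,k} \otimes b_k$. Then $(\id \otimes \Delta)(U) = U_{12} U_{13}$, and invariance of $h$ gives $UU^* = 1$. Write $\tr$ for the normalised trace on $M_d(\C)$. The two sides of the inequality
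\[
(\id \otimes \Delta)(U^*U) = U_{13}^* (U^*U)_{12} U_{13} \leq U_{13}^* U_{13}
\]
take the same value under the faithful state $\tr \otimes h \otimes h$, so they are equal. Multiplying by $U_{13}$ on the left and by $U_{13}^*$ on the right, we see that $U$ is unitary.

It follows that $c := \sum_j b_j^* b_j$ satisfies $\Delta(c) = 1 \otimes c$, so $c$ is a scalar. By lemma \ref{lem: expectation}, $h_q$ is multiplicative on $B$. Parseval's identity for $q \in B$ then gives
\[
\sum_j h(b_j^* b_j) = c = \sum_j |h_q(b_j)|^2 = h(q)^{-2} \sum_j |h(b_j q)|^2 = h(q)^{-1}.
\]
Hence it suffices to prove that $h$ is tracial on $B$.

Define $\pi(b) = U(1 \otimes b)U^*$ for $b \in B$. As $q$ is central,
\[
(\id \otimes \Delta)(\pi(b))(1 \otimes 1 \otimes q) = U_{12}U_{13}(1 \otimes b \otimes q)U_{13}^*U_{12}^* = \pi(b) \otimes q.
\]
So $\pi$ is a unital $*$-homomorphism from $B$ to $M_d(\C) \otimes B$. We claim that
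\begin{equation} \label{eq: adjoint invariance}
(\id \otimes h)\pi(b) = h(b) 1 \quad \text{for all } b \in B.
\end{equation}
Indeed, $U$ commutes with $1 \otimes q$, so $U_{12}U_{13}$ commutes with $\Delta(q)_{23}$. In other words,
\[
U_{13} \Delta(q)_{23} U_{13}^* = U_{12}^* \Delta(q)_{23} U_{12}.
\]
Applying $h$ to the third leg turns the right hand side into $h(q)1$. Slicing the second leg then proves \eqref{eq: adjoint invariance} for all elements $b = (\omega \otimes \id)\Delta(q)$ with $\omega \in M_*$. These elements exhaust $B$. For if $a \in B$ is orthogonal to all of them, then $(\id \otimes h)(\Delta(q)(1 \otimes a^*)) = 0$, and \eqref{eq: strong invariance} gives $0 = (\id \otimes h)((1 \otimes q)\Delta(a^*)) = h(q) a^*$.

Now consider the unital completely positive map $T = (\tr \otimes \id) \circ \pi$ on $B$. By \eqref{eq: adjoint invariance}, it preserves $h$. If $t$ is a tracial state on $B$, then so is $t \circ T = (\tr \otimes t) \circ \pi$. Both properties pass to the limit $E = \lim_n \frac{1}{n} \sum_{k=1}^n T^k$, which exists because $T$ is a contraction on a finite dimensional space. Any $b$ in the range of $E$ satisfies $T(b) = b$, and therefore
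\[
(\tr \otimes h)\big( (\pi(b) - 1 \otimes b)^*(\pi(b) - 1 \otimes b) \big) = h(T(b^*b)) - h(T(b)^* b) - h(b^* T(b)) + h(b^*b) = 0.
\]
So $b$ commutes with all entries of $U$, and hence with every $b_j = R_q(b_j) = \sum_k h_q(b_k) U_{j,k}$. Thus $E$ maps into the centre of $B$. Let $t$ be the tracial state on $B$ which agrees with $h$ on the centre. Then $h|_B = h \circ E = t \circ E$ is tracial.
\end{proof}

The last tool we need is the stabiliser of a set.

\begin{proposition} \label{prop: stabiliser}
Let $z$ be a central projection with $\varphi(z) < \infty$. Suppose that there are $p,q \in \cK(\G)$ such that $z$ is left $q$-invariant, right $p$-invariant, and dominates $p$. Then there is a largest $r \in \cK(\G)$ for which $z$ is left $r$-invariant.
\end{proposition}
\begin{proof}
Put $D = \Delta(z) - 1 \otimes z$, and let $r$ be the largest projection in $M$ with $D(r \otimes 1) = 0$. We only have to show that $r \in \cK(\G)$. It is central by lemma \ref{lem: central}, and nonzero because $r \geq q$. Since
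\[
r \otimes p = r \otimes zp = \Delta(z)(r \otimes p) = zr \otimes p,
\]
we have $r \leq z$, so that $\varphi(r) < \infty$.

Coassociativity gives $(\Delta \otimes \id)(D) = (\id \otimes \Delta)(D) + D_{23}$. Multiplying by $r \otimes 1 \otimes 1$ kills the first term on the right. Hence every slice $x = (\id \otimes \omega)(D)$ satisfies $\Delta(x)(r \otimes 1) = r \otimes x$. As $r$ is central, the solutions of this equation form a von Neumann algebra. This algebra contains the projection onto the common kernel of the slices, which is $r$. So $\Delta(r)(r \otimes 1) = r \otimes r$, and as recalled after definition \ref{def: compact open}, the other half of \eqref{eq: group-like} follows.
\end{proof}

\section{Tidy subgroups and the scale} \label{sc: tidy}

In this section we assume that $\cK(\G)$ is nonempty, and we fix an automorphism $\alpha$ of $\G$. It permutes $\cK(\G)$, and preserves indices and the operation $\bullet$. For any $x \in M$ and $n \in \Z$, we write $x_n := \alpha^n(x)$. For $p \in \cK(\G)$ and integers $a \leq b$, we write $p_{[a,b]} := p_a p_{a+1} \cdots p_b \in \cK(\G)$.

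By telescoping and lemma \ref{lem: index inequalities}, we have for every $n \geq 1$ that
\begin{equation} \label{eq: two inequalities}
[p_n : p_0] \leq [p_n : p_{[0,n]}] = \prod_{k=1}^n [p_{[1,k]} : p_0] \leq [p_1 : p_0]^n.
\end{equation}

\begin{definition} \label{def: tidy}
We say that $p \in \cK(\G)$ is
\begin{itemize}
    \item tidy above if $[p_{[1,k]} : p_0] = [p_1 : p_0]$ for all $k \geq 1$,
    \item tidy below if $p_a p_b \leq p_0$ whenever $a < 0 < b$,
    \item tidy if it is tidy above and tidy below.
\end{itemize}
The scale of $\alpha$ is the positive integer $s(\alpha) := \min \{ [\alpha(p) : p] \mid p \in \cK(\G) \}$.
\end{definition}

Being tidy below amounts to $p_0 p_n = p_{[0,n]}$ for all $n \geq 1$, that is, to equality on the left in \eqref{eq: two inequalities}. Being tidy above amounts to equality on the right. Therefore,
\begin{equation} \label{eq: tidy criterion}
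p \text{ is tidy} \quad \Longleftrightarrow \quad [p_n : p_0] = [p_1 : p_0]^n \text{ for all } n \geq 1.
\end{equation}

\begin{lemma} \label{lem: tidy above}
For every $p \in \cK(\G)$, there is an $N \geq 0$ such that $q = p_{[0,N]}$ is tidy above. If $p$ is tidy below, then so is $q$.
\end{lemma}
\begin{proof}
By lemma \ref{lem: index inequalities} and proposition \ref{prop: integer}, the numbers $m_k = [p_{[1,k]} : p_0]$ form a nonincreasing sequence of positive integers. Choose $N$ such that $m_k$ is constant for $k > N$. Then
\[
[q_{[1,k]} : q_0] = \frac{\varphi(p_{[1,k+N]})}{\varphi(p_{[0,k+N]})} = m_{k+N}
\]
does not depend on $k \geq 1$. If $p$ is tidy below, then $q_0 q_n \leq p_0 p_{n+N} = p_{[0,n+N]} = q_{[0,n]}$ for all $n \geq 1$.
\end{proof}

It thus remains to find a subgroup which is tidy below. We will construct one out of a subgroup which is tidy above.

\begin{lemma} \label{lem: Markov}
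Let $p$ be tidy above, and suppose that $a \leq b \leq c$ or $a \geq b \geq c$. Then $p_a \bullet p_b \bullet p_c = p_a \bullet p_c$. In particular, $p_b \leq p_a \bullet p_c$.
\end{lemma}
\begin{proof}
Let $u$ be the product of the $p_j$ with $j$ between $a$ and $b$, and $v$ the product of those with $j$ between $b$ and $c$, endpoints included. Put $m = [p_1 : p_0]$. As $p$ is tidy above, \eqref{eq: two inequalities} gives $\varphi(p_{[i,j]}) = m^{i-j} \varphi(p_j)$ for all $i \leq j$. In either case, it follows that
\[
\varphi(u \bullet v) = \frac{\varphi(u)\varphi(v)}{\varphi(uv)} = \varphi(p_b).
\]
Since $u,v \leq p_b$, we also have $u \bullet v \leq p_b$, and hence $u \bullet v = p_b$.

The projection $p_a \bullet p_c$ is left $u$-invariant because $u \leq p_a$, and it dominates $v$ because $v \leq p_c$. So it dominates $u \bullet v = p_b$, and then also $p_a \bullet p_b \bullet p_c$ by proposition \ref{prop: product}. The reverse inequality follows from $p_c \leq p_b \bullet p_c$.
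\end{proof}

\begin{lemma} \label{lem: hull}
Let $p$ be tidy above. The projections $p_n \bullet p_0$ and $p_{-n} \bullet p_0$ increase with $n \geq 1$, and their product is constant for large $n$.
\end{lemma}
\begin{proof}
By lemma \ref{lem: Markov}, $p_n \bullet p_0 \leq p_{n+1} \bullet p_n \bullet p_0 = p_{n+1} \bullet p_0$, and similarly for negative indices. For $a,b \geq 1$, put
\[
w_{a,b} = (p_{-a} \bullet p_0)(p_b \bullet p_0).
\]
We compute the weight of this projection in terms of $k_n = [p_n : p_0]$. Abbreviate $h_n = h_{p_n}$, and put $x = p_{-a} \bullet p_0$. By \eqref{eq: product}, we have $x = [p_{-a} : p_0] L_{p_{-a}}(p_0)$. Using that $R_{p_0}(x) = x$, and then that $p_0 \leq p_{-a} \bullet p_b$, we obtain from \eqref{eq: product} and \eqref{eq: weight of product} that
\[
(h_b * h_0)(x) = h_b(x) = [p_{-a} : p_0] \, (h_{-a} * h_b)(p_0) = \frac{[p_{-a} : p_0] \, \varphi(p_0)}{\varphi(p_{-a} \bullet p_b)} = \frac{\varphi(p_{-a} \bullet p_0)}{\varphi(p_{-a} \bullet p_b)} = \frac{k_a}{k_{a+b}}.
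\]
Consequently,
\begin{equation} \label{eq: weight of hull}
\varphi(w_{a,b}) = \varphi(p_b \bullet p_0) \, (h_b * h_0)(x) = \frac{k_a k_b}{k_{a+b}} \, \varphi(p).
\end{equation}

The projections $w_{1,b}$ are right $p_0$-invariant, increase with $b$, and lie below $p_{-1} \bullet p_0$, which has finite weight. By lemma \ref{lem: lower bound}, each strict increase raises the weight by at least $\varphi(p)$. So $w_{1,b}$ is eventually constant, and by \eqref{eq: weight of hull}, so is the ratio $k_{b+1}/k_b$. Hence there are $c,t > 0$ with $k_n = c t^n$ for all large $n$. For these $n$, equation \eqref{eq: weight of hull} reads $\varphi(w_{n,n}) = c \, \varphi(p)$. As $\varphi$ is faithful, the increasing sequence $w_{n,n}$ is eventually constant.
\end{proof}

\begin{lemma} \label{lem: tidy below}
There exists an $r \in \cK(\G)$ which is tidy below.
\end{lemma}
\begin{proof}
Use lemma \ref{lem: tidy above} to choose $p$ tidy above, and define the right $p_0$-invariant central projections
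\[
f^+ = \sup_{n \geq 1} \, p_n \bullet p_0, \qquad f^- = \sup_{n \geq 1} \, p_{-n} \bullet p_0, \qquad z = f^+ f^-.
\]
By lemma \ref{lem: hull}, $z = (p_{-N} \bullet p_0)(p_N \bullet p_0)$ for some $N$. So $z$ has finite weight, is left $p_{-N}p_N$-invariant, and dominates $p_0$. Let $r$ be its stabiliser, as given by proposition \ref{prop: stabiliser}.

Take $b > 0$. Lemma \ref{lem: Markov} shows for all $n \geq 1$ that
\[
p_{n+b} \bullet p_b \bullet p_0 = p_{n+b} \bullet p_0 \quad \text{and} \quad p_{-n} \bullet p_0 \leq p_{-n} \bullet p_0 \bullet p_b = p_{-n} \bullet p_b.
\]
Taking suprema, we find $f_b^+ \bullet p_0 = f^+$ and $f^- \leq f_b^-$. With the third part of proposition \ref{prop: product}, this gives
\[
z = (f_b^+ f^-) \bullet p_0 \leq z_b \bullet p_0 \leq f_b^+ \bullet p_0 = f^+.
\]
Exchanging the roles of the two signs, we get in the same way that $z \leq z_a \bullet p_0 \leq f^-$ for every $a < 0$. Multiplying these inequalities between central projections yields
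\begin{equation} \label{eq: convexity}
z = (z_a \bullet p_0)(z_b \bullet p_0) \quad \text{whenever } a < 0 < b.
\end{equation}
Now $z_a$ is left $r_a$-invariant and $z_b$ is left $r_b$-invariant, so both are left $r_a r_b$-invariant. By proposition \ref{prop: product} and \eqref{eq: convexity}, so is $z$. Maximality of $r$ forces $r_a r_b \leq r$.
\end{proof}

\begin{theorem} \label{thm: scale}
Let $\G$ be a locally compact quantum group with a compact open quantum subgroup, and let $\alpha$ be an automorphism of $\G$.
\begin{enumerate}
    \item Tidy subgroups exist, and $p \in \cK(\G)$ is tidy if and only if $[\alpha(p) : p] = s(\alpha)$.
    \item For every $p \in \cK(\G)$ there is a constant $C$ such that $s(\alpha)^n \leq [\alpha^n(p) : p] \leq C s(\alpha)^n$ for all $n \geq 1$.
    \item We have $s(\alpha^n) = s(\alpha)^n$ for all $n \geq 1$. The automorphisms $\alpha$ and $\alpha^{-1}$ have the same tidy subgroups, and $\mu(\alpha) = s(\alpha)/s(\alpha^{-1})$.
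    \item Some $p \in \cK(\G)$ is fixed by $\alpha$ if and only if $s(\alpha) = s(\alpha^{-1}) = 1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Lemmas \ref{lem: tidy below} and \ref{lem: tidy above} show that tidy subgroups exist. Let $q$ be any one of them, and put $m = [q_1 : q_0]$. Take $p \in \cK(\G)$ and put $C = [p:q][q:p]$. Lemma \ref{lem: index inequalities} and \eqref{eq: tidy criterion} give
\[
C^{-1} m^n \leq [p_n : p_0] \leq C m^n \quad \text{for all } n \geq 1.
\]
The same lemma gives $[p_n : p_0]^k \geq [p_{nk} : p_0] \geq C^{-1} m^{nk}$. Letting $k \to \infty$, we find $[p_n : p_0] \geq m^n$, and equality holds for $p = q$. Hence $s(\alpha^n) = m^n$ for all $n \geq 1$. This proves the second statement and the first formula of the third, and shows that tidy subgroups attain the scale. Conversely, if $[p_1 : p_0] = m$, then $m^n \leq [p_n : p_0] \leq [p_1 : p_0]^n = m^n$, so $p$ is tidy.

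For every $p \in \cK(\G)$, we have $[p_{-n} : p_0] = [p_0 : p_n] = \mu(\alpha)^{-n} [p_n : p_0]$. In view of \eqref{eq: tidy criterion}, this proves the rest of the third statement. Finally, if both scales equal $1$, then a tidy $q$ satisfies $[q_1 : q_0] = [q_0 : q_1] = 1$, which means that $\alpha(q) = q$. The converse is clear.
\end{proof}

\begin{example} \label{ex: Laurent series}
Let $\mathbb{F}$ be a finite quantum group, and let $\G$ be the direct product of the compact quantum group $\prod_{n \leq 0} \mathbb{F}$ and the discrete quantum group $\bigoplus_{n > 0} \mathbb{F}$. One may think of $\G$ as Laurent series with coefficients in $\mathbb{F}$. Let $p \in \cK(\G)$ correspond to the compact factor. Shifting the coordinates gives an automorphism $\alpha$ with $p \leq \alpha(p)$. Then $p$ is tidy, $s(\alpha) = \dim L^{\infty}(\mathbb{F})$ and $s(\alpha^{-1}) = 1$.
\end{example}

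\section{Ergodic automorphisms} \label{sc: ergodic}

\begin{definition} \label{def: wandering}
A projection $e$ in a von Neumann algebra is called wandering for an automorphism $\beta$ if the projections $\beta^n(e)$, $n \in \Z$, are pairwise orthogonal.
\end{definition}

\begin{lemma} \label{lem: no wandering}
An ergodic automorphism $\beta$ of a locally compact quantum group $\HH$ has no nonzero wandering projection.
\end{lemma}
\begin{proof}
Suppose that $e \in L^{\infty}(\HH)$ is one. By ergodicity, $\sum_n \beta^n(e) = 1$. Take $k \in \Z$ and $x \in \beta^k(e) L^{\infty}(\HH) e$. The elements $\beta^n(x)$ have orthogonal left supports and orthogonal right supports. So $\sum_n \beta^n(x)$ converges strongly to a fixed element, which must be a scalar $c$. Then $x = c \, \beta^k(e) e$. It follows that $L^{\infty}(\HH) \cong \ell^{\infty}(\Z)$, with minimal projections $\beta^n(e)$, none of which is fixed by $\beta$.

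A commutative locally compact quantum group is a classical group, and this one is discrete since its Haar measure has atoms. The indicator function of its unit is the only minimal projection $d$ with $\Delta(d) \geq d \otimes d$. It is therefore fixed by $\beta$, a contradiction.
\end{proof}

To treat $\G$ and $\widehat{\G}$ together, we put $\widehat{p} := (h_p \otimes \id)(W^*) \in C_0(\widehat{\G})$ for $p \in \cK(\G)$. Then $\widehat{p} \Lambda(x) = \Lambda(L_p(x))$. So $\widehat{p}$ is a nonzero contractive idempotent, and hence an orthogonal projection. If $q \leq p$, then $L_q \circ L_p = L_p$, so that $\widehat{p} \leq \widehat{q}$. Since $h_p \circ \alpha^{-1} = h_{\alpha(p)}$, we also have $\widehat{\alpha}(\widehat{p}) = \widehat{\alpha(p)}$ for every automorphism $\alpha$.

\begin{proposition} \label{prop: dichotomy}
Suppose that $\cK(\G)$ is nonempty and that the automorphism $\alpha$ fixes none of its elements. Then both $\alpha$ and $\widehat{\alpha}$ have a nonzero wandering projection.
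\end{proposition}
\begin{proof}
Passing to $\alpha^{-1}$ if necessary, we may assume by theorem \ref{thm: scale} that $s(\alpha) > 1$. Let $p$ be tidy. The central projection $e = p_1(1 - p_0)$ is nonzero, because $[p_1 : p_0] > 1$. As $p$ is tidy below, we have $e \, \alpha^n(e) \leq p_1 p_{n+1} (1 - p_n) = 0$ for all $n \geq 1$. So $e$ is wandering for $\alpha$.

For the dual, consider the projections
\[
g^{(j)} = \sup_{n \geq j} \, \widehat{p_{[j,n]}} \in L^{\infty}(\widehat{\G}),
\]
each of which is the limit of an increasing sequence. They satisfy $\widehat{\alpha}(g^{(j)}) = g^{(j+1)} \leq g^{(j)}$, so $g^{(0)} - g^{(1)}$ is wandering for $\widehat{\alpha}$. To see that it is nonzero, note that by \eqref{eq: product},
\[
\langle \widehat{q} \Lambda(p), \Lambda(p) \rangle = \varphi(p L_q(p)) = \frac{\varphi(p)}{[q:p]} \quad \text{for all } q \in \cK(\G).
\]
We have $[p_{[0,n]} : p] = 1$, whereas $[p_{[1,n]} : p] = s(\alpha)$ because $p$ is tidy above. Hence
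\[
\langle (g^{(0)} - g^{(1)}) \Lambda(p), \Lambda(p) \rangle = (1 - s(\alpha)^{-1}) \varphi(p) > 0. \qedhere
\]
\end{proof}

\begin{theorem} \label{thm: Halmos}
Let $\HH$ be a locally compact quantum group such that $\HH$ or $\widehat{\HH}$ has a compact open quantum subgroup. If $\HH$ admits an ergodic automorphism, then $\HH$ is compact.
\end{theorem}
\begin{proof}
By biduality, there are a quantum group $\G$ with $\cK(\G) \neq \emptyset$ and an automorphism $\alpha$ of $\G$ such that either $\HH = \G$ and $\alpha$ is ergodic, or $\HH = \widehat{\G}$ and $\widehat{\alpha}$ is ergodic. In both cases, lemma \ref{lem: no wandering} and proposition \ref{prop: dichotomy} provide a $p \in \cK(\G)$ with $\alpha(p) = p$. In the first case, ergodicity gives $p = 1$, so the Haar weight of $\HH$ is finite. In the second case, it gives $\widehat{p} = 1$, so $C_0(\HH)$ is unital. Either way, $\HH$ is compact.
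\end{proof}

The same tools show that a normal invariant state can only exist for the obvious reason.

\begin{corollary} \label{cor: invariant state}
Let $\alpha$ be an automorphism of $\G$, and let $p \in \cK(\G)$. The following are equivalent.
\begin{enumerate}
    \item Some compact open quantum subgroup of $\G$ is fixed by $\alpha$.
    \item Some normal state on $L^{\infty}(\G)$ is invariant under $\alpha$.
    \item The index $[\alpha^n(p) : p]$ grows subexponentially as $n \to \pm \infty$.
\end{enumerate}
\end{corollary}
\begin{proof}
By theorem \ref{thm: scale}, the first and third conditions both say that $s(\alpha) = s(\alpha^{-1}) = 1$. If $q \in \cK(\G)$ is fixed, then $h_q$ is an invariant normal state.

Conversely, let $\nu$ be an invariant normal state, and suppose that one of the scales exceeds $1$. We may assume that $s(\alpha^{-1}) > 1$, so that $[p_0 : p_n] \to \infty$ as $n \to \infty$. Take a normal state $\omega$ and put $x = (\omega \otimes \id)\Delta(p)$. This is a positive right $p$-invariant contraction with $\varphi(x) = \varphi(p)$. So $x_n$ is right $p_n$-invariant, and \eqref{eq: product} and \eqref{eq: invariance} give
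\[
R_{p_0}(x_n) = R_{p_0}(R_{p_n}(x_n)) = (\id \otimes (h_{p_0} * h_{p_n}))\Delta(x_n) \leq \frac{\varphi(p_n)}{\varphi(p_0 \bullet p_n)} \, 1 = \frac{1}{[p_0 : p_n]} \, 1.
\]
Since $R_{p_0}$ is normal and faithful, the only $\sigma$-weak cluster point of the bounded positive sequence $(x_n)_{n \geq 1}$ is zero. Hence $\nu(x) = \lim_n \nu(x_n) = 0$. As $\omega$ was arbitrary, $(\id \otimes \nu)\Delta(p) = 0$. By \eqref{eq: invariance}, this forces $\psi(p) = 0$, which is impossible.
\end{proof}

\end{document}
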